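\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathrm{so}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The discrete-time dynamics of discrete and continuous curves in the $N$-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the discrete-time dynamics of a discrete or continuous curve which have the three properties of Doliwa and Santini: i) the curve lies in a sphere $S^N(R)$, ii) lengths along it are preserved, iii) the law of the dynamics is the same for different radii. The dimension $N\ge2$ is arbitrary, the law may involve any finite number $d$ of auxiliary fields, and nothing is assumed about the way in which the displacement depends on $R$. We prove that, up to a shift and a constant rotation of the normal frame, these dynamics are exactly the compositions of B\"acklund transformations of three elementary kinds. At most $d/(N-1)$ of them occur, and this bound is sharp. For $N=2$ and $d=1$ the only nontrivial dynamics of a discrete curve is the Hirota equation.
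\end{abstract}

\section{A historical introduction}

B\"acklund transformations (BT's) entered geometry as a way of passing from one pseudospherical surface to another. A century later it was understood that their iteration is itself an integrable evolution, with discrete time \cite{Hir,LB,BP}. In the same period Hasimoto \cite{Has} related the motion of a vortex filament to the nonlinear Schr\"odinger equation. Whole hierarchies of soliton equations were then found in the kinematics of inextensible curves \cite{LP,GP}.

Doliwa and Santini \cite{DS1,DS2,DS3} proposed that three properties of a motion account for its integrability.

\medskip
\noindent{\it Property 1.} At all times the curve lies in a sphere $S^N(R)$, $N\ge2$.

\medskip
\noindent{\it Property 2.} Lengths measured along the curve are preserved.

\medskip
\noindent{\it Property 3.} The law which governs the curvatures is the same for different $R$.

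\medskip
\noindent For continuous time they expanded the velocity in powers of a function of $R$ and obtained, for $N=3$, the AKNS and Ablowitz--Ladik hierarchies. In \cite{DS3} they also treated one motion with discrete time. On $S^2$, under the further hypothesis that all the points travel the same distance, they found the Hirota equation. They stated that {\it Properties 1--3} characterize the hierarchies of BT's, but gave no proof that nothing else is selected.

Many discrete-time motions have been constructed since. Examples are the doubly discrete smoke ring flow \cite{Hof}, the discrete mKdV and sine-Gordon flows of space curves \cite{IKMO}, the discrete bicycle transformation \cite{TT}, and the BT's of vector equations \cite{Adl,MPW,AP}. It is also known that rational Darboux matrices split into simple factors. This was shown by Uhlenbeck \cite{Uhl} for unitary groups and by Donaldson, Fox and Goertsches \cite{DFG} for orthogonal groups and their symmetric spaces; see \cite{HSS} for discrete curves and \cite{Cie} for a review. These works either construct particular motions or start from a matrix which is assumed to be rational in the spectral parameter.

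In this paper we prove the characterization stated in \cite{DS3}, for every $N$ and for both discrete and continuous curves. Apart from {\it Properties 1--3} we ask only that the law be a smooth system of equations with a finite number $d$ of auxiliary fields. Some condition of this kind is indispensable, as we explain in Section 2. We show that the displacement is then necessarily rational in the spectral parameter, up to a scalar factor. The dynamics consists of at most $d/(N-1)$ elementary BT's, a shift and a constant rotation (Section 5). We also show that, in continuous time, the dependence on $R$ is limited to the two forms used in \cite{DS3}.

The new step is Section 4, where rationality and the bound are derived. It adapts the accessibility argument of control theory \cite{SJ} and, for continuous curves, the commutators of Wahlquist and Estabrook \cite{WE}. The factors of Section 3 are known in substance from \cite{Uhl,DFG,MPW}. We treat them by the module method of \cite{PS}, with proofs, because we need to count them.

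\section{The curve in $S^N(R)$ and its discrete-time dynamics}

\subsection{The parallel frame and the spectral problem}

Let $n=N+1$, let $e_0,\dots,e_N$ be the standard basis of $\mathbb R^n$, and extend the scalar product bilinearly to $\mathbb C^n$. We put
\[
u\wedge v=uv^T-vu^T,\quad \Lambda=e_0\wedge e_1,\quad J=\mathrm{diag}(-1,1,\dots,1),\quad W=\mathrm{span}(e_2,\dots,e_N).
\]
In $O(n)$, the stabilizer of $e_0$ is denoted by $O(N)$, and that of $e_0$ and $e_1$ by $O(W)$.

The frame of a curve is the orthogonal matrix $\Phi$ whose rows are the radial vector, the tangent vector and $N-1$ parallel normal vectors. Consider a discrete curve with constant spacing $\Delta$, which never turns straight back. To pass to the next point, the frame is rotated by $\nu=\Delta/R$ along the edge. It is then rotated by the angle of curvature $\varphi<\pi$ in the plane of the two tangents. Hence
\begin{equation}\label{A}
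\Phi(k+1)=A(q(k))\Phi(k),\qquad A(q)=U(q)D,
\end{equation}
\[
U(q)=\frac{1+e_1\wedge q}{1-e_1\wedge q},\qquad D=e^{\nu\Lambda}=\frac{1+t\Lambda}{1-t\Lambda},\qquad t=\tan\frac\nu2,
\]
where $q\in W$ and $|q|=\tan(\varphi/2)$. For a continuous curve with arc length $s$ and curvature vector $q\in W$,
\begin{equation}\label{L}
\Phi_s=L(q)\Phi,\qquad L(q)=t\Lambda+e_1\wedge q,\qquad t=1/R.
\end{equation}
For $N=3$ these are the Ablowitz--Ladik and Zakharov--Shabat problems \cite{DS3}. In both cases $\Psi$ denotes the solution with $\Psi(0)=1$. It is defined for complex $t$ as well, except at $t=\pm i$ in the discrete case.

\subsection{The three properties in discrete time}

Let $\cR$ be an infinite set of radii, larger than $\Delta/\pi$ in the discrete case and bounded away from zero in the continuous case. Fix $m\ge0$ and write
\[
q[k]=(q(k-m),\dots,q(k+m)),\qquad q[s]=(q,q_s,\dots,\partial_s^mq).
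\]
The auxiliary fields form a point $x$ of a smooth manifold $\cX$ of dimension $d\ge0$. A pair $(x,q[\cdot])$ is called a {\it state}. The curvature $q'$ after one step of time is given by
\begin{equation}\label{law}
x(k+1)=F(x(k),q[k])\quad\text{or}\quad x_s=F(x,q[s]),\qquad\quad q'=G(x,q[\cdot]),
\end{equation}
where $F$ and $G$ are smooth and do not depend on $R$.

We call (\ref{law}) a {\it dynamics with Properties 1--3} if it is realized by a displacement $\Phi'=B\Phi$ in each of the spheres. That is, for each $R\in\cR$ there is a smooth function $B$ of the state, with values in $O(n)$, such that (\ref{law}) implies
\begin{equation}\label{zc}
B(k+1)A(q(k))=A(q'(k))B(k)\qquad\text{or}\qquad B_s=L(q')B-BL(q).
\end{equation}
The functions $B$ belonging to different radii may be quite unrelated. We do not ask that (\ref{law}) be invertible, or that it preserve any evolution equation. Solutions are considered on the whole of $\mathbb Z$, or on an interval containing $s=0$.

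\medskip
\noindent{\bf Remark:} Without a finiteness condition nothing is selected, since $B=\Psi'\Psi^{-1}$ solves (\ref{zc}) for any two curvatures $q,q'$. Nor can a few radii suffice. If $\cR$ has $j$ elements, every local rule $q'=G(q[\cdot])$ is realized with $\cX=O(n)^j$, by taking the $j$ matrices $B$ themselves as auxiliary fields.

\section{The elementary B\"acklund transformations}

\subsection{Loops and their exponents}

A {\it loop} is a rational matrix function $g(t)$ with real coefficients such that $g^Tg=f(t)\,1$, $f\not\equiv0$. Loops which differ by a scalar factor are identified, and $\propto$ denotes equality up to such a factor. Every loop has a {\it primitive} representative, whose entries are polynomials without a common zero. The zeros of the corresponding $f$ are the {\it singular points}. At the other points, which we call regular, $g$ is holomorphic and invertible.

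No real point is singular, because $g$ is there a nonzero real matrix. The singular points thus come in conjugate pairs, and we record only those with $\im p>0$. If there are none, then $f$ is constant, so $g$ is bounded on the real axis and is constant too.

A loop is {\it twisted} if $g(-t)\propto Jg(t)J$. The matrices $A(q)$ are examples. For the primitive representative the factor is $\pm1$. It is $+1$, because $g(0)$ is invertible, while a matrix which anticommutes with $J$ has rank at most $2$. The constant twisted loops can therefore be identified with the elements of $O(N)$.

The singular points of a twisted loop are symmetric under $p\mapsto p^*=-\bar p$, so it is enough to know those in the quadrant $Q=\{\re p\ge0,\ \im p>0\}$. For imaginary $t$ the matrix $g(t)$ preserves the real space
\[
V=i\mathbb Re_0\oplus\mathbb Re_1\oplus W,
\]
on which the scalar product is Lorentzian.

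Put $\eps_\pm=ie_0\pm e_1$. We label the null lines of $V$ by the points of the sphere $W\cup\{\infty\}$. The point $y\in W$ is the line through $\eps_++2y+|y|^2\eps_-$, and $\infty$ is the line through $\eps_-$. The similitudes of $V$ act by M\"obius transformations, and $O(N)$ acts simply transitively on the orthonormal frames of the round sphere. The matrix $D$ multiplies $\eps_+$, $W$, $\eps_-$ by $z^{-1}$, $1$, $z$, where $z=(1+it)/(1-it)$ vanishes at $t=i$. One finds
\begin{equation}\label{mob}
D:\ y\mapsto zy,\qquad U(q):\ y\mapsto\frac{(1+|q|^2)y-(1+2\langle q,y\rangle-|y|^2)q}{1+2\langle q,y\rangle+|q|^2|y|^2}.
\end{equation}
In particular $U(q)$ is the only element of $O(N)$ which sends $0$ to $-q$ and whose derivative at $0$ is a positive scalar.

Fix $p$, and let $\cO$ be the ring of convergent power series in $\xi=t-p$.

\begin{lemma}\label{normal}
Let $g$ be primitive. There are bases $(u_j)$, $(v_j)$ of $\cO^n$ and numbers $\mu_1\ge\dots\ge\mu_n$, with $\mu_{n+1-j}=-\mu_j$, such that $f$ vanishes to order $2\mu_1$ and
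\[
gu_j=\xi^{\mu_1-\mu_j}v_j,\qquad \langle u_i,u_j\rangle=0\ \text{ unless }\ i+j=n+1.
\]
If $g$ is twisted and $p$ is imaginary, then $\mu_2=\dots=\mu_{n-1}=0$, and $u_n(p)$ can be taken in $V$.
\end{lemma}

\begin{proof}
We use induction on the rank, for similitudes between free $\cO$-modules with unimodular symmetric forms. Ranks $0$ and $1$ are trivial. In higher rank the isotropic vectors generate the module. So there is an isotropic $u_1$ such that $v_1=gu_1$ does not vanish at $p$.

The vector $v_1$ is isotropic. Choose an isotropic $v_n$ with $\langle v_1,v_n\rangle=1$, and put $u_n=g^Tv_n$. Then $u_n$ is isotropic, $\langle u_1,u_n\rangle=1$ and $gu_n=fv_n$. Moreover $g$ maps $\{u_1,u_n\}^\perp$ into $\{v_1,v_n\}^\perp$. Divide this restriction by the largest possible power of $\xi$ and apply the induction hypothesis. Finally, rescale $v_n$ by a unit.

In the last case of the Lemma the first step can be made in $V$, with real power series in $\xi/i$. The two complements are then positive definite at $p$. A similitude between them which does not vanish at $p$ is invertible there, so the remaining exponents are zero.
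\end{proof}

We call the $\mu_j$ the {\it exponents} of $g$ at $p$. They are determined by the elementary divisors of $g$. Either they are all integers, or $n$ is even and they are all halves of odd integers. With $r=\lfloor n/2\rfloor$ we define
\[
\ell_p=\sum_{j\le r}\lfloor\mu_j\rfloor+\begin{cases}0&\text{for integer exponents,}\\1&\text{otherwise,}\end{cases}
\qquad
\delta_p=\sum_{i<j}\max(\mu_i+\mu_j,0)=\sum_{j\le r}(n-2j)\mu_j.
\]
We have $\ell_p\le\mu_1+\dots+\mu_r$, since $r\ge2$ when $n$ is even. The mean of the numbers $n-2j$, $j\le r$, is $n-r-1\ge(N-1)/2$. Chebyshev's sum inequality and Lemma \ref{normal} therefore give, for a twisted loop,
\begin{equation}\label{count}
2\delta_p\ge(N-1)\ell_p,\qquad\text{and}\qquad\delta_p=(N-1)\ell_p\ \text{ if $p$ is imaginary.}
\end{equation}

\subsection{The factorization of a twisted loop}

Let $\im p>0$. Let $I\subset\mathbb C^n$ be an isotropic line or, for even $n$, a maximal isotropic subspace. Let $\pi$ be the Hermitian projection on $I$, so that $\bar\pi=\pi^T$ and $\pi\bar\pi=0$. In the two cases we define the loops
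\[
P_{p,I}=1+\Big(\frac{t-p}{t-\bar p}-1\Big)\pi+\Big(\frac{t-\bar p}{t-p}-1\Big)\bar\pi,\qquad\quad P_{p,I}=(t-p)\pi+(t-\bar p)\bar\pi.
\]
The module $\cM(I)=P_{p,I}^{-1}\cO^n$ is, respectively,
\[
\xi^{-1}\cO u+\{v\in\cO^n:\ \langle v(p),I\rangle=0\},\qquad\quad \xi^{-1}\{v\in\cO^n:\ v(p)\in I\}.
\]
Here $u\in\cO^n$ is any isotropic vector whose value at $p$ spans $I$. The choice is immaterial: if $u$ and $u+\xi w$ are both isotropic, then $\langle u(p),w(p)\rangle=0$. Consequently, for every similitude $H$ which is holomorphic and invertible at $p$,
\begin{equation}\label{cov}
H\cM(I)=\cM(H(p)I).
\end{equation}

The {\it elementary loops} $E_{p,I}$, $p\in Q$, are of three kinds.

\medskip
\noindent i) $p=ia$, and $I$ is spanned by a null vector of $V$. Then $E_{p,I}=P_{p,I}$.

\smallskip
\noindent ii) $\re p>0$, and $I$ is an isotropic line. Then $E_{p,I}=P_{p^*,I^*}P_{p,I}$, where $I^*=P_{p,I}(p^*)J\bar I$.

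\smallskip
\noindent iii) $N$ is odd, $\re p>0$, and $I$ is maximal isotropic. Then $E_{p,I}$ is given by the formula of ii).

\medskip
\noindent The subspaces $I$ form compact manifolds of dimensions $N-1$, $2(N-1)$ and $(N^2-1)/4$ respectively.

The elementary loops are twisted. In case i) this follows from $J\pi J=\bar\pi$. In the other cases, (\ref{cov}) shows that $E^{-1}\cO^n$ equals $\cM(I)$ at $p$ and $\cM(J\bar I)$ at $p^*$. The loop $JE(-t)J$ has the same two modules. The quotient of the two loops thus has no singular point, and it equals $1$ at $t=\infty$. For real or large $t$ we always use the orthogonal representative of $E$ which equals $1$ at $t=\infty$.

\begin{lemma}\label{fact}
A twisted loop $g$ has a right factor $E_{p,I}$ at each singular point $p\in Q$, such that passing to $gE_{p,I}^{-1}$ lowers $\ell_p$ by one and leaves the exponents at the other points of $Q$ unchanged.
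\end{lemma}

\begin{proof}
Suppose that $\mu_1\ge1$, and let $I$ be spanned by $u_n(p)$. Then $\cM(I)$ has the basis $\xi u_1,u_2,\dots,u_{n-1},\xi^{-1}u_n$. The loop $E_{p,I}$ maps this basis to a basis of $\cO^n$. So the exponents of $gE_{p,I}^{-1}$ are those of $g$, with $\pm\mu_1$ replaced by $\pm(\mu_1-1)$. If $\mu_1=1/2$, let $I$ be spanned by the $u_j(p)$ with $j>r$. Then $g^{-1}\cO^n=\cM(I)$, and $gE_{p,I}^{-1}$ is regular at $p$. For imaginary $p$, Lemma \ref{normal} shows that the factor is of kind i).
\end{proof}

\subsection{The elementary steps}

Fix a kind and a point $p\in Q$, with $p\ne i$ in the discrete case. We take $I$ as the auxiliary field and transport it by the spectral problem at $t=p$:
\begin{equation}\label{transport}
I(k)=\Psi(k;p)I(0)\qquad\text{or}\qquad I(s)=\Psi(s;p)I(0).
\end{equation}
For a continuous curve put $B_I=E_{p,I}$. For a discrete curve put $B_I=K(I)E_{p,I}$, where $K(I)\in O(N)$ is chosen so that $B_I$ acts at $t=i$ as
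\begin{equation}\label{homo}
y\mapsto\alpha(I)y+\beta(I),\qquad\alpha(I)>0.
\end{equation}
By the simple transitivity of $O(N)$ on frames, $K(I)$ exists, is unique and is smooth in $I$.

\begin{lemma}\label{elem}
The matrices $B_I$ satisfy (\ref{zc}) for all real $t$, with
\[
q'(k)=\alpha(I(k+1))\,q(k)-\beta(I(k+1))\qquad\text{or}\qquad e_1\wedge(q'-q)=[B^{(1)},\Lambda],
\]
where $B_I=1+B^{(1)}/t+\cdots$ in the continuous case.
\end{lemma}

\begin{proof}
In the discrete case write $I=I(k)$, $I_1=I(k+1)$, and consider the twisted loop
\[
K'=B_{I_1}A(q)B_I^{-1}D^{-1}=B_{I_1}U(q)\,\Xi,\qquad\Xi=DB_I^{-1}D^{-1}.
\]
It is regular at $p$ by (\ref{cov}). At $t=i$ we have $D^{-1}\cO^n=\cM(\mathbb C\eps_-)$, and $B_I$ fixes the line $\mathbb C\eps_-$. By (\ref{cov}) again, $\Xi$ is regular there. Hence $K'$ is a constant element of $O(N)$, which we compute at $t=i$.

Decompose the matrices into blocks according to $\eps_+,W,\eps_-$. Conjugation by $D$ preserves the diagonal blocks and multiplies the lower ones by $z$ or $z^2$. So $\Xi(i)$ fixes the point $y=0$. Its derivative there is the quotient of its first two diagonal blocks, which is $\alpha(I)^{-1}$. Thus $K'$ sends $0$ to $-\alpha(I_1)q+\beta(I_1)$ with a positive scalar derivative, and $K'=U(q')$. This proves (\ref{zc}) up to a sign. The sign is continuous in $t$, and it is $+$ at $t=\infty$, where both sides send $e_0$ to $-e_0$.

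In the continuous case $L'=B_sB^{-1}+BLB^{-1}$ is rational in $t$. It is the logarithmic derivative of $B_{I(s)}\Psi(s)B_{I(0)}^{-1}$, which is holomorphic and invertible at $p$ by (\ref{cov}), and at $\bar p$, $p^*$, $-p$ by symmetry. So $L'$ is a polynomial, and its expansion at infinity gives $L'=L+[B^{(1)},\Lambda]$. The twisting implies $B^{(1)}=e_0\wedge v$ with $v\perp e_0$. Then $[B^{(1)},\Lambda]=e_1\wedge v$, which lies in $e_1\wedge W$.
\end{proof}

We call these dynamics the {\it elementary steps} of kinds i), ii) and iii).

\section{The dependence on the radius}

\subsection{Variations of the curve which are not seen by the auxiliary fields}

Let $\fg$ be the Lie algebra of real rational functions $X(t)$ with values in $\so(n)$, such that $X(-t)=JX(t)J$, whose only poles on the Riemann sphere are $\pm i$ (discrete case) or $\infty$ (continuous case). Explicitly,
\[
\fg=\so(N)\otimes\mathbb R[\kappa]\ \oplus\ (e_0\wedge\mathbb R^N)\otimes\sigma\,\mathbb R[\kappa],\qquad(\kappa,\sigma)=(\cos\nu,\sin\nu)\ \text{ or }\ (t^2,t).
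\]
The elements $\Ad D^j(e_1\wedge v)$, $j\in\mathbb Z$, or $(\ad t\Lambda)^j(e_1\wedge v)$, $j\ge0$, with $v\in W$, span the space $(e_1\wedge W)\mathbb R[\kappa]\oplus(e_0\wedge W)\sigma\mathbb R[\kappa]$. Their commutators give the remaining components. So these elements generate $\fg$.

Let $S$ be a finite set of nonzero points with $\re p\ge0$ and $\im p\ge0$, not containing $i$ in the discrete case. Let $\fn\subset\fg$ be the ideal of the elements which vanish on $S$ to a prescribed order. By Hermite interpolation in $\kappa$, the jets at the points of $S$ are independent. Thus $\fg/\fn$ is the direct sum, over $S$, of the spaces of jets with values in $\so(n,\mathbb C)$. At real and at imaginary points one takes the corresponding real form.

\begin{lemma}\label{key}
Consider a dynamics with Properties 1--3, a state, and an ideal $\fn$ as above. There is a subspace $\fk\subset\fg$, whose image in $\fg/\fn$ has codimension at most $d$, with the following property. For each $X\in\fk$ there is $Y\in\fg$ such that, at the given state,
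\begin{equation}\label{BXYB}
BX=YB\qquad\text{for all }R\in\cR.
\end{equation}
In the discrete case the degrees of $X$ and $Y$ are bounded in terms of $m$ and $\dim\fg/\fn$.
\end{lemma}

\begin{proof}[Proof for the discrete curve]
For a word $w=(q_1,\dots,q_l)$ of elements of $W$ put $M(w)=A(q_l)\cdots A(q_1)$. Let $\fh(w)\subset\fg/\fn$ be the space of the classes of $M^{-1}\delta M$, for all first-order variations of $w$. For the concatenation of two words,
\begin{equation}\label{concat}
\fh(ww')=\fh(w)+\Ad M(w)^{-1}\fh(w').
\end{equation}
We first find a word with $\fh(w)=\fg/\fn$. Put $e=\dim\fg/\fn$, and let $\fs_l$ be the sum of the $\fh(w)$ over the words of length at most $l$. By (\ref{concat}),
\[
\fs_{l+1}=\fs_1+\sum_q\Ad A(q)^{-1}\fs_l.
\]
The chain therefore stabilizes at $\fs=\fs_e$, and $\fs$ is invariant under every $\Ad A(q)^{\pm1}$. It is then invariant under $\Ad D^{\pm1}$ and $\Ad U(q)$, hence under $\ad(e_1\wedge W)$, and hence under $\ad$ of all the generators of $\fg$. The word $w=(0)$ shows that $\fs$ contains $\Ad D^{-1}(e_1\wedge W)$, so it contains all the generators. Thus $\fs=\fg/\fn$. By (\ref{concat}), any proper $\fh(w)$ can now be enlarged by appending a word of length at most $e$. We reach $\fh(w)=\fg/\fn$ with a word of length $l\le e^2$.

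Place the given state at $k=0$. Continue the sequence $q(-m),\dots,q(m)$ by this word, and then by zeros. Put $k_1=2m+l+1$, so that $q[k_1]$ contains no letter of $w$. From (\ref{zc}),
\[
B(k_1)\Psi(k_1)=\Psi'(k_1)B(0).
\]
The variations of $w$ with $\delta x(k_1)=0$ form a subspace of codimension at most $d$. This subspace does not depend on $R$, and its elements change neither $B(0)$ nor $B(k_1)$ to first order. For them (\ref{BXYB}) holds with
\[
X=\Psi(k_1)^{-1}\delta\Psi(k_1),\qquad Y=\Psi'(k_1)^{-1}\delta\Psi'(k_1).
\]
Both belong to $\fg$, with degrees bounded in terms of $k_1$. For unrestricted variations the classes of $X$ fill $\Ad\Psi(m+1)^{-1}\fh(w)=\fg/\fn$, and the claim follows.
\end{proof}

\begin{proof}[Proof for the continuous curve]
We work with smooth functions of $x$ and of finitely many derivatives $q^{(j)}$. Call a triple $(Z,X,Y)$ {\it admissible} if $Z$ is a vector field in these variables, $X$ and $Y$ are finite combinations of elements of $\fg$ with such functions as coefficients, and
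\[
Z(B)=YB-BX\qquad\text{for all }R\in\cR.
\]
Admissible triples can be added and multiplied by functions. A direct computation shows that they are closed under the bracket
\[
\big([Z_1,Z_2],\ \ Z_1X_2-Z_2X_1-[X_1,X_2],\ \ Z_1Y_2-Z_2Y_1-[Y_1,Y_2]\big).
\]
Call $Z$ {\it vertical} if it annihilates all the $q^{(j)}$. Let $\mathfrak a$ be the set of the $X\in\fg$ which occur in an admissible triple with vertical $Z$. It is a subalgebra of $\fg$.

By (\ref{zc}), the triple $\Theta=(\mathcal D,L(q),L(q'))$ is admissible, where $\mathcal D$ is the total $s$-derivative. Let $\partial_j$ be the derivative with respect to $q^{(j)}$ in a direction $v\in W$. The triple $(\partial_{m+1},0,0)$ is admissible. For $j\ge1$, the bracket of a triple $(\partial_j+\text{vertical},0,*)$ with $\Theta$ has the form $(\partial_{j-1}+\text{vertical},0,*)$. For $j=0$ it has the form $(\text{vertical},e_1\wedge v,*)$. So $\mathfrak a$ contains $e_1\wedge W$.

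If $X\in\mathfrak a$, the bracket of its triple with $\Theta$ is
\[
(\text{vertical},\ [t\Lambda,X]+[e_1\wedge q,X],\ *).
\]
The term $[e_1\wedge q,X]$ is a combination of elements of $\mathfrak a$ with functions as coefficients, and can be subtracted. Hence $\mathfrak a$ is invariant under $\ad t\Lambda$, and $\mathfrak a=\fg$.

Choose such a triple for each element of a basis of $\fg$. Evaluate it at the given state, completed by any values of the higher derivatives. This gives a linear map $X\mapsto Z$ from $\fg$ to the $d$-dimensional space $T_x\cX$. Its kernel is the required $\fk$.
\end{proof}

\subsection{The displacement is a twisted loop}

\begin{proposition}\label{rat}
For each state there is a twisted loop $g$ such that $B\propto g(t)$ for all but finitely many $R\in\cR$. In the discrete case the degree of $g$ is bounded in terms of $N$, $d$ and $m$. Moreover
\begin{equation}\label{bound}
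(N-1)\sum_p\ell_p\ \le\ \sum_{\re p=0}\delta_p+2\sum_{\re p>0}\delta_p\ \le\ d,
\end{equation}
where $p$ runs over the singular points of $g$ in $Q$, with $p=i$ omitted in the discrete case.
\end{proposition}

\begin{proof}
Let $S$ consist of $d+1$ positive points, and take jets of order zero. Then $\fg/\fn=\so(n)^{d+1}$. A subspace of codimension at most $d$ projects onto at least one of these summands. So there are elements $X_\alpha\in\fk$ which form a basis of $\so(n)$ for one value of $t$, and therefore for all but finitely many. Consider the linear system
\begin{equation}\label{system}
gX_\alpha=Y_\alpha g,
\end{equation}
whose coefficients are rational in $t$. Only scalar matrices commute with $\so(n)$, since $n\ge3$. So, for all but finitely many $R\in\cR$, the solutions of (\ref{system}) are exactly the multiples of $B$.

It follows that the solution space of (\ref{system}) over $\mathbb R(t)$ has dimension one. Let $g$ be a primitive polynomial solution. Then $g(t)\propto B$ at these radii, and in the discrete case Cramer's rule bounds the degree of $g$. The matrix $g^Tg$ is scalar at infinitely many points, so $g$ is a loop. It is twisted, because $Jg(-t)J$ also solves (\ref{system}).

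Now apply Lemma \ref{key} a second time. Let $S$ be the set of points which appear in (\ref{bound}), and take jets of order $2\mu_1$ at each of them. For $X\in\fk$ the identity $gXg^{-1}=Y$ holds at infinitely many points, hence identically. So $gXg^{-1}$ is holomorphic at every $p\in S$.

In the notation of Lemma \ref{normal}, the $u_i\wedge u_j$ with $i<j$ form a basis of $\so(n,\cO)$, and so do the $v_i\wedge v_j$. Furthermore
\[
g(u_i\wedge u_j)g^{-1}=f^{-1}\,gu_i\wedge gu_j=(\text{unit})\,\xi^{-\mu_i-\mu_j}\,v_i\wedge v_j.
\]
Holomorphy of $gXg^{-1}$ thus imposes $\delta_p$ independent complex linear conditions on the jet of $X$ at $p$. If $\re p>0$, they count as $2\delta_p$ real conditions. If $p$ is imaginary, the subspace which they define is invariant under the conjugation of the real form, because $g$ is twisted. They then count as $\delta_p$ real conditions.

Since the image of $\fk$ has codimension at most $d$, we obtain the second inequality in (\ref{bound}). The first one is (\ref{count}).
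\end{proof}

\subsection{Continuous time}

The same argument applies to a flow $q_\tau=G(x,q[\cdot])$, with $x$ subject to the first equation of (\ref{law}). Suppose that the flow is realized in each sphere by $\Phi_\tau=T\Phi$, where $T\in\so(n)$ is a smooth function of the state.

\begin{proposition}
At each state, $T$ agrees with a rational function of $t$ for all but finitely many $R\in\cR$. Along a solution, this function is the sum of an element of $\fg$ and of the principal parts of $\Psi T(0)\Psi^{-1}$ at finitely many fixed points.
\end{proposition}

\begin{proof}
The compatibility condition is (\ref{zc}) with $q'=q+\epsilon G$, $B=1+\epsilon T$ and $\epsilon^2=0$. The proof of Lemma \ref{key} remains valid with these coefficients. It gives $[T,X]=Y$, with $Y\in\fg$, for $X\in\fk$. Choose the $X_\alpha$ as above. Since $\so(n)$ has trivial centre, the equations $[T,X_\alpha]=Y_\alpha$ determine $T$ as a real rational function, and $T(-t)=JT(t)J$.

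Along a solution, $T=\Psi T(0)\Psi^{-1}+\Psi_\tau\Psi^{-1}$. This holds for all $t$, because the values of $t$ which correspond to $\cR$ are infinite in number and, in the continuous case, have a finite accumulation point. The last term is holomorphic except at $\pm i$, or at $\infty$. At all other points $T$ therefore has the principal parts of $\Psi T(0)\Psi^{-1}$. After they are subtracted, what remains belongs to $\fg$.
\end{proof}

The first summand is a trigonometric polynomial in $\Delta/R$, or a polynomial in $1/R$. The second is quadratic in the eigenfunctions and their $t$-derivatives, that is, it is a sum of sources. These are the two forms of dependence on $R$ used in \cite{DS2,DS3}, and there is no other. We do not analyse the polynomial summand further here.

\section{The integrable dynamics in $S^N(R)$}

\begin{theorem}
Let $N\ge2$, and let $(x,q,q')$ be any solution of a dynamics with Properties 1--3 and $d$ auxiliary fields. There is a sequence of
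\[
j\le\frac d{N-1}
\]
elementary steps, leading from $q,\Phi$ to $\tilde q,\tilde\Phi$, such that
\[
q'(k)=C\tilde q(k+k_0)\qquad\text{or}\qquad q'(s)=C\tilde q(s),
\]
with constants $C\in O(W)$ and $k_0\in\mathbb Z$. For all but finitely many $R\in\cR$, the frames satisfy $\Phi'(k)=\pm C\tilde\Phi(k+k_0)$, or $\Phi'(s)=\pm C\tilde\Phi(s)$. Conversely, every composition of this form is a dynamics with Properties 1--3.
\end{theorem}

\begin{proof}
The converse follows from Lemma \ref{elem}, by taking the subspaces $I$ of all the steps as auxiliary fields. We prove the direct statement in three parts.

\medskip
\noindent{\it Removal of the elementary steps.} Let $g(0)$ be the primitive loop of the state at the origin, and put $g=\Psi'g(0)\Psi^{-1}$ at the other points. By (\ref{zc}) and Proposition \ref{rat}, $g$ is proportional to the primitive loop $\hat g$ of the current state at infinitely many values of $t$.

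In the discrete case both are rational, so they are the same loop. In the continuous case these values of $t$ have a finite accumulation point, so $g=\rho(t)\hat g$ with $\rho$ meromorphic. Both matrices are entire and vanish nowhere, so $\rho$ is entire and has no zeros. Since $\rho^2$ is rational, $\rho$ is constant. Thus $g$ is a twisted loop in this case too.

By Lemma \ref{fact} and (\ref{bound}),
\[
g(0)\propto h(0)\,B_{I_j}\cdots B_{I_1},\qquad j\le d/(N-1),
\]
where $h(0)$ is a twisted loop. It is constant in the continuous case, and singular at most at $i$ in the discrete case. Use $I_1$ as the initial value in (\ref{transport}) for an elementary step applied to $q$. Use $I_2$ for a step applied to the result, and so on. These steps are defined along the whole curve, and they lead to some $\tilde q$. The loop $h=g\,(B_{I_j}\cdots B_{I_1})^{-1}$ then satisfies
\begin{equation}\label{h}
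h\propto\Psi'h(0)\tilde\Psi^{-1}.
\end{equation}

\medskip
\noindent{\it The continuous curve.} By (\ref{h}), $h(s)$ has no singular point. Take $h(0)$ in $O(N)$. Then $K(s)=\Psi'h(0)\tilde\Psi^{-1}$ is independent of $t$ and lies in $O(N)$. In the equation $K_s=L(q')K-KL(\tilde q)$, the coefficient of $t$ gives $[\Lambda,K]=0$, that is, $K\in O(W)$. What remains is
\[
K_sK^{-1}=e_1\wedge(q'-K\tilde q).
\]
The left side annihilates $e_1$, so both sides vanish. Hence $K=C$ is constant and $q'=C\tilde q$.

\medskip
\noindent{\it The discrete curve.} Let $\Gamma$ be the group of twisted loops which are singular at most at $i$, and let $|h|$ be the exponent $\mu_1$ of $h$ at $i$. By (\ref{h}), $h(k)\in\Gamma$. The number $|h(k)|$ is the exponent of $g(k)$ at $i$, which is bounded in $k$ by Proposition \ref{rat}.

We use the tree of $\Gamma$, in the manner of \cite{Ser}. Its vertices are the cosets $hO(N)$, and $hO(N)$ is joined to $hKD\,O(N)$ for each $K\in O(N)$. If $Ke_1=-e_1$, then $DKD=K$, so this relation is symmetric. Every $E_{i,I}$ belongs to $O(N)DO(N)$, because $O(N)$ is transitive on the null lines and $E_{i,\mathbb C\eps_-}D^{-1}$ is constant. By Lemma \ref{fact} the graph is therefore connected.

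A path without backtracking corresponds to a product $DK_1D\cdots K_{l-1}D$ in which $K_be_1\ne-e_1$ for every $b$. Let $\pi_+$ be the projection on $\eps_+$ along $W\oplus\mathbb C\eps_-$. We have
\[
D=z^{-1}\pi_++O(1),\qquad\pi_+K\pi_+=\tfrac12\big(1+\langle e_1,Ke_1\rangle\big)\pi_+.
\]
So the product has a pole of order exactly $l$ at $z=0$. Hence the graph is a tree, and the distance between $h_1O(N)$ and $h_2O(N)$ is $|h_1^{-1}h_2|$.

Consider the two paths
\[
v(k)=\tilde\Psi(k)^{-1}O(N),\qquad v'(k)=h(0)^{-1}\Psi'(k)^{-1}O(N),\qquad k\in\mathbb Z.
\]
They do not backtrack, because $U(q)e_1\ne-e_1$. By (\ref{h}), the distance between $v(k)$ and $v'(k)$ is $|h(k)|$, which is bounded. Two such lines in a tree have the same ends, and so they coincide: $v'(k)=v(k+k_0)$ for some $k_0$. This means that $\Psi'(k)h(0)\tilde\Psi(k+k_0)^{-1}$ is a constant loop $K(k)\in O(N)$, and
\[
K(k+1)\,U(\tilde q(k+k_0))\,D\ \propto\ U(q'(k))\,D\,K(k).
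\]
Therefore $DK(k)D^{-1}$ is a constant loop. By the computation of poles above, applied to $D^{-1}=K_*DK_*$ with $K_*$ the reflection in $e_1$, this forces $K(k)e_1=e_1$. So $K(k)$ lies in $O(W)$ and commutes with $D$. We are left with
\[
K(k+1)\,U(\tilde q(k+k_0))=U(q'(k))\,K(k).
\]
Compare these two M\"obius maps at $y=0$, using (\ref{mob}). Their derivatives give $K(k+1)=K(k)=C$, and their values give $q'(k)=C\tilde q(k+k_0)$.

\medskip
In both cases $B(0)\propto g(0)$ for all but finitely many radii. For these radii (\ref{zc}) gives the statement about the frames, since proportional orthogonal matrices differ by a sign.
\end{proof}

The sign in the Theorem is the antipodal map. The bound on $j$ is attained for every $N$. Indeed, a composition of $j$ steps of kind i) with different parameters has $d=j(N-1)$. Its loop has $j$ singular points in $Q$, so its displacement cannot be produced by fewer steps.

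\medskip
\noindent{\bf Remark:} For a discrete curve, finitely many spheres suffice. We used the infinitude of $\cR$ only to conclude that certain rational functions of $t$ vanish identically. By Lemma \ref{key}, their degrees and the number of exceptional radii at each state are bounded in terms of $N$, $d$ and $m$. The same holds for the ideal used to prove (\ref{bound}), since the degree of $g$ is bounded. So the conclusion for $q'$ holds as soon as $\cR$ has more elements than a number depending only on $N$, $d$ and $m$. The Remark of Section 2 shows that this number must grow with $d$.

\section{The smallest dynamics and the Hirota equation}

If $d<N-1$, the Theorem leaves only shifts and constant rotations. In particular no other explicit local rule $q'=G(q[\cdot])$ has {\it Properties 1--3}.

If $d=N-1$, there is at most one elementary step. By (\ref{bound}), a step of kind ii) needs $d\ge2(N-1)$, and a step of kind iii) needs $d\ge(N^2-1)/4$. So the step is of kind i), except for $N=3$, where kind iii) is also possible.

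Let us write down the step of kind i), with $p=ia$. The line $I$ is a point $y\in W\cup\{\infty\}$. It is spanned by $ie_0+\omega$, where
\[
\omega=\frac{(1-|y|^2)e_1+2y}{1+|y|^2}.
\]
For real $t$, the matrix $P_{p,I}$ is a rotation in the plane of $e_0$ and $\omega$, by an angle $\gamma$ with $\tan(\gamma/2)=a/t$. All the points of the curve therefore travel the same distance $R\gamma$. This was a hypothesis in \cite{DS3}. For $N=2$ and $d=1$ it is now a consequence, once the shift is removed.

\medskip
\noindent i) {\it The continuous curve.} Here $B^{(1)}=2a\,e_0\wedge\omega$. The infinitesimal form of (\ref{mob}) and Lemma \ref{elem} give
\[
y_s=-ay-\tfrac12(1-|y|^2)q-\langle q,y\rangle y,\qquad q'=q+\frac{4ay}{1+|y|^2}.
\]
This is the BT of the vector mKdV hierarchy; compare \cite{MPW,AP}.

\medskip
\noindent ii) {\it The discrete curve.} Put $c=(1-a)/(1+a)$, and let a subscript denote a shift in $k$. At $t=i$,
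\[
B_I^{-1}(2ie_0)=c^{-1}(ie_0+\omega)+c\,(ie_0-\omega).
\]
By (\ref{homo}), this vector equals $\pm(\alpha\eps_+-2\beta)$ modulo $\eps_-$, which determines $\alpha$ and $\beta$. With the constant rotation $C=\operatorname{sign}c$, the step becomes
\begin{equation}\label{vec}
\begin{aligned}
y_1&=\frac{c(1+|q|^2)y-(1+2c\langle q,y\rangle-c^2|y|^2)q}{1+2c\langle q,y\rangle+c^2|q|^2|y|^2},\\[2pt]
q'&=\frac{(1+c^2|y_1|^2)q+(1-c^2)y_1}{c\,(1+|y_1|^2)}.
\end{aligned}
\end{equation}
Transformations of this type for vector lattices are found in \cite{Adl}. The Theorem shows that, for $N\ne3$, (\ref{vec}) is the only nontrivial dynamics with $N-1$ auxiliary fields, up to shifts and rotations.

\medskip
\noindent iii) {\it The discrete curve on $S^2$.} For $N=2$, the system (\ref{vec}) is equivalent to
\[
q=\frac{cy-y_1}{1+cyy_1},\qquad q'=\frac{y-cy_1}{1+cyy_1}.
\]
Put $q=\tan(\varphi/2)$, $y=\tan\theta$ and $cy=\tan\chi$. Then $\varphi=2(\chi-\theta_1)$ and $\varphi'=2(\theta-\chi_1)$ modulo $2\pi$. Define the potentials $\phi,\phi'$ recursively by
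\[
2\theta=-(\phi_1+\phi'),\qquad2\chi=-(\phi+\phi'_1),
\]
so that $\varphi=\phi_2-\phi$ and $\varphi'=\phi'_2-\phi'$. The relation $\tan\chi=c\tan\theta$ is the same as $\sin(\chi-\theta)=-a\sin(\chi+\theta)$, and it becomes the Hirota equation
\[
\sin\frac{\phi'+\phi_1-\phi'_1-\phi}2=a\,\sin\frac{\phi'+\phi_1+\phi'_1+\phi}2,\qquad a=\tan\frac\gamma2\,\tan\frac\nu2.
\]
Up to a shift and a reflection, it is thus the only nontrivial discrete-time dynamics of a discrete curve on $S^2(R)$ which has {\it Properties 1--3} and one auxiliary field.

\begin{thebibliography}{99}
\bibitem{Hir} R. Hirota, J. Phys. Soc. Japan {\bf 43} (1977) 2079.
\bibitem{LB} D. Levi and R. Benguria, Proc. Natl. Acad. Sci. USA {\bf 77} (1980) 5025.
\bibitem{BP} A. Bobenko and U. Pinkall, J. Differential Geom. {\bf 43} (1996) 527.
\bibitem{Has} H. Hasimoto, J. Fluid Mech. {\bf 51} (1972) 477.
\bibitem{LP} J. Langer and R. Perline, J. Nonlinear Sci. {\bf 1} (1991) 71.
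\bibitem{GP} R. E. Goldstein and D. M. Petrich, Phys. Rev. Lett. {\bf 67} (1991) 3203.
\bibitem{DS1} A. Doliwa and P. M. Santini, Phys. Lett. A {\bf 185} (1994) 373.
\bibitem{DS2} A. Doliwa and P. M. Santini, {\it Integrable dynamics of a discrete curve and the Ablowitz--Ladik hierarchy}, arXiv:solv-int/9407005.
\bibitem{DS3} A. Doliwa and P. M. Santini, {\it The integrable dynamics of discrete and continuous curves}, arXiv:solv-int/9501001.
\bibitem{Hof} T. Hoffmann, {\it Discrete Hashimoto surfaces and a doubly discrete smokering flow}, arXiv:math/0007150.
\bibitem{IKMO} J. Inoguchi, K. Kajiwara, N. Matsuura and Y. Ohta, {\it Discrete mKdV and discrete sine-Gordon flows on discrete space curves}, arXiv:1311.4245.
\bibitem{TT} S. Tabachnikov and E. Tsukerman, {\it On the discrete bicycle transformation}, arXiv:1211.2345.
\bibitem{Adl} V. E. Adler, {\it On vector analogs of the modified Volterra lattice}, arXiv:0808.0101.
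\bibitem{MPW} A. V. Mikhailov, G. Papamikos and J. P. Wang, {\it Dressing method for the vector sine-Gordon equation and its soliton interactions}, arXiv:1506.01878; {\it Darboux transformation for the vector sine-Gordon equation and integrable equations on a sphere}, arXiv:1507.07248.
\bibitem{AP} P. Adamopoulou and G. Papamikos, {\it Drinfel'd--Sokolov construction and exact solutions of vector modified KdV hierarchy}, arXiv:1910.00885.
\bibitem{Uhl} K. Uhlenbeck, J. Differential Geom. {\bf 30} (1989) 1.
\bibitem{DFG} N. Donaldson, D. Fox and O. Goertsches, {\it Generators for rational loop groups and geometric applications}, arXiv:0803.0029.
\bibitem{HSS} T. Hoffmann, A. O. Sageman-Furnas and J. Steinmeier, {\it Skew parallelogram nets and universal factorization}, arXiv:2401.08467.
\bibitem{Cie} J. L. Cie\'sli\'nski, {\it Algebraic construction of the Darboux matrix revisited}, arXiv:0904.3987.
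\bibitem{SJ} H. J. Sussmann and V. Jurdjevic, J. Differential Equations {\bf 12} (1972) 95.
\bibitem{WE} H. D. Wahlquist and F. B. Estabrook, J. Math. Phys. {\bf 16} (1975) 1.
\bibitem{PS} A. Pressley and G. Segal, {\it Loop Groups}, Oxford University Press, 1986.
\bibitem{Ser} J.-P. Serre, {\it Trees}, Springer, 1980.
\end{thebibliography}

\end{document}
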